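\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\head}[1]{\medskip\noindent\underline{\textbf{#1}}\medskip\par}

\title[Exchange-driven growth]{Exchange-driven growth: rate of convergence to self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the scaling hypothesis for the exchange-driven growth equation, for a class of symmetric homogeneous kernels. The class contains $x^\alpha y^\beta+x^\beta y^\alpha$ throughout the growth regime $0\le\beta\le\alpha<2$, $0<\alpha+\beta<3$. There is exactly one self-similar profile of unit mass, and it attracts at an algebraic rate every solution of unit mass with a finite second moment. This behaviour was predicted by Ben-Naim and Krapivsky (2003) and had been established for product kernels only. We also obtain it for the underlying system of $n$ particles, as long as the typical cluster is of size $o(n)$. The proof builds on the It\^o formula for a regularized Wasserstein-type distance used by Cepeda and Fournier (2011) for coagulation.
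\medskip

\noindent\textbf{Mathematics Subject Classification (2020)}: 82C22, 34A35, 60K35, 35C06.
\medskip

\noindent\textbf{\textit{Keywords}}: Exchange-driven growth, Scaling hypothesis, Self-similar profile, Propagation of chaos.
\end{abstract}
\maketitle

\section{Introduction}

Exchange-driven growth is the coarsening of a population of clusters which trade mass one unit at a time. It serves as a model for the distribution of wealth \cite{IKR}, for the sizes of cities \cite{LR} and for granular layers \cite{BK}.

A cluster is described by its size $k\in\N=\{1,2,\dots\}$. A cluster of size $j$ hands one unit to a cluster of size $k$ at rate $K(j,k)=K(k,j)$, and a cluster which loses its last unit disappears. There are two levels of description.

\begin{itemize}
\item In an infinite population, the concentration $\mu_t(k)$ of clusters of size $k$ solves
\begin{equation}\label{edg}
\begin{gathered}
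\partial_t\mu_t(k)=Z_t(k+1)-2Z_t(k)+Z_t(k-1),\\
Z_t(k)=\mu_t(k)\sum_{j\ge1}K(k,j)\mu_t(j),\qquad Z_t(0)=0 .
\end{gathered}
\end{equation}
\item When the total mass is a finite number $n$, the exchanges are random and the cluster sizes form a Markov chain. This chain is to \eqref{edg} what the Marcus--Lushnikov process is to Smoluchowski's equation.
\end{itemize}

Ben-Naim and Krapivsky \cite{BK} studied homogeneous kernels of degree $\lambda$ with $K(1,k)$ of order $k^\alpha$, the model case being
\begin{equation}\label{model}
K(x,y)=x^\alpha y^\beta+x^\beta y^\alpha,\qquad \beta\le\alpha,\quad \lambda=\alpha+\beta .
\end{equation}
Their scaling analysis predicts that, when $\alpha<2$ and $\lambda<3$, the clusters grow forever and
\begin{equation}\label{ansatz}
\mu_t(k)\approx s(t)^{-2}\,\Phi\big(k/s(t)\big),\qquad s(t)=t^{1/(3-\lambda)},
\end{equation}
with a profile $\Phi$ that depends on the initial state only through its mass. This is the \emph{scaling hypothesis} for \eqref{edg}.

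The existence theory for \eqref{edg} is developed in \cite{Es,Sch,SG}. Convergence to equilibrium, which occurs for non-symmetric rates, is studied in \cite{Sch,EV}; see \cite{SZ} for a recent variant of the model. The equation is derived from particle systems, on bounded time intervals, in \cite{GJ,LS}. The scaling hypothesis was proved by Eichenberg and Schlichting \cite{ES} for the product kernels $(xy)^\alpha$.

We prove \eqref{ansatz} for a class of kernels which includes \eqref{model} for all $0\le\beta\le\alpha<2$ with $0<\lambda<3$, and also $(x+y)^\lambda$ for $0<\lambda<2$. Let $\hat\mu^n_t$ be the state of the system of total mass $n$, rescaled as in \eqref{ansatz}, where $n=\infty$ stands for equation \eqref{edg}. For a distance $d$ between tail functions and some $\delta>0$, our estimate reads
\[
\E\big[d(\hat\mu^n_t,\Phi)\big]\le C\Big(s(t)^{-\delta}+\big(s(t)/n\big)^{\delta}\Big),\qquad t\ge1 .
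\]

The method comes from the work of Cepeda and Fournier \cite{CF} on the Marcus--Lushnikov process. They compare two measures through a weighted $L^1$ norm of the difference of their tails, a distance due to Fournier and Lauren\c cot \cite{FL}, and apply the It\^o formula after smoothing the absolute value at a level $\theta$. The leading part of the drift then has a favourable sign, and the noise costs only a term of order $1/(n\theta)$.

We make three changes. We integrate the tails once more, and we build the weight from the profile. We also treat the positive and negative parts separately, comparing the system with \emph{two} dilations of $\Phi$ whose scales $s_-\le s_+$ are driven by the system itself. No Gronwall term is then left, so that the system stays between these two barriers for a long time. This in turn constrains the speeds of the barriers and forces $s_+/s_-\to1$. Some remarks are in order.

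\medskip
\textit{1.} For product kernels, a change of time turns \eqref{edg} into a linear equation, and this is the starting point of \cite{ES}. No such reduction is available for the other kernels considered here. To our knowledge, the scaling hypothesis was open for all of them, in particular for the sum kernel $x^\lambda+y^\lambda$. No closeness to a product kernel or to the profile is required below.

\medskip
\textit{2.} The range of times $1\ll s(t)\ll n$ is optimal. We do not claim that the exponent $\delta$ is.

\medskip
\textit{3.} Besides \cite{CF,FL}, we borrow three classical ideas:
\begin{itemize}
\item[-] the sign of the leading term is a discrete form of Kato's inequality \cite{Ka};
\item[-] a larger diffusion coefficient spreads a martingale more in the convex order \cite{Ha};
\item[-] coupled upper and lower solutions are standard for operators which are increasing in one argument and decreasing in another \cite{GL}.
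\end{itemize}

\medskip
Section \ref{s2} contains the assumptions and Section \ref{s3} the results. The barriers are introduced in Section \ref{s4}, and shown to approach each other in Section \ref{s5}. Section \ref{s6} completes the proof of the main theorem, and Section \ref{s7} constructs the profile. Moment bounds and two comparison lemmas are collected in Appendix \ref{app}.

\section{Notation, Assumptions and Definitions}\label{s2}

\begin{notation}
Let $\mathcal M$ be the set of non-negative measures $\mu$ on $(0,\infty)$ with $\int x\,\mu(dx)=1$. We identify a density with the corresponding measure, and write $\langle\mu,g\rangle=\int g\,d\mu$, $M_q(\mu)=\langle\mu,x^q\rangle$ and $\mu(k)=\mu(\{k\})$. For $\mu\in\mathcal M$ we set
\begin{gather*}
F^\mu(x)=\mu((x,\infty)),\qquad H^\mu(x)=\int_x^\infty F^\mu(y)\,dy=\int(y-x)_+\,\mu(dy),\\
U^\mu(x)=1-H^\mu(x)=\int (x\wedge y)\,\mu(dy),\qquad D^\mu(x)=\int K(x,y)\,\mu(dy).
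\end{gather*}
The dilation $S_s\mu\in\mathcal M$ is defined by $\langle S_s\mu,g\rangle=s^{-1}\langle\mu,g(s\,\cdot)\rangle$. Thus $H^{S_s\mu}(x)=H^\mu(x/s)$ and $M_q(S_s\mu)=s^{q-1}M_q(\mu)$. Finally $\Delta g(k)=g(k+1)-2g(k)+g(k-1)$.
\end{notation}

By Jensen's inequality for the probability measures $\mu/M_0$ and $x\mu(dx)$,
\begin{equation}\label{jensen}
M_2^{q-1}\le M_q\le M_0^{1-q}\quad(0\le q\le1),\qquad
M_0^{1-q}\le M_q\le M_2^{q-1}\quad(1\le q\le 2),
\end{equation}
and $M_q\ge M_0^{1-q}$ for $q\le0$. We measure convergence with
\[
d(\mu,\nu)=\int_0^\infty|F^\mu(x)-F^\nu(x)|\,dx+1\wedge\sup_{x\ge0}|F^\mu(x)-F^\nu(x)|\ \le 3 .
\]
The first term is the distance $d_1$ of \cite{FL,CF}.

We fix two exponents
\begin{equation}\label{exponents}
0\le\beta\le\alpha<2,\qquad 0<\lambda:=\alpha+\beta<3,
\end{equation}
and put $a=\alpha\wedge1$, $b=\beta\wedge1$, $\varrho=\alpha\vee1$. Note that $a+\varrho=1+\alpha$ and $\beta<3/2$. The kernel $K$ is symmetric and homogeneous of degree $\lambda$ on $(0,\infty)^2$, and for some $\kappa>0$,
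\begin{equation}\label{lower}
K(x,y)\ge\kappa\,(x^\alpha y^\beta+x^\beta y^\alpha).
\end{equation}
We assume that $K=K_1+K_2$ with $K_1,K_2\ge0$ such that, for every $x>0$,
\begin{equation}\label{split}
\left\{
\begin{array}{l}
K_1(x,\cdot)\text{ is convex and tends to $0$ at $0$, and }K_2(x,\cdot)\text{ is concave},\\[1mm]
y^{-\beta}K_i(x,y)\text{ is non-decreasing and }y^{-\alpha}K_i(x,y)\text{ is non-increasing in }y,
\end{array}\right.
\end{equation}
for $i=1,2$. Lastly, one of the following conditions holds:
\begin{align}
&\alpha<1+\beta,\label{caseA}\\
&\beta<1\ \text{ and }\ K_2(x,y)=B(x)\,y^\beta\ \text{ for some function }B.\label{caseB}
\end{align}
Here are some examples.
\begin{itemize}
\item The kernel \eqref{model}, for all exponents satisfying \eqref{exponents}. Put in $K_1$ the terms in which the exponent of $y$ is at least $1$. Then \eqref{caseB} holds if $\beta<1\le\alpha$, and \eqref{caseA} holds otherwise.
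\item The kernels $(x^q+y^q)^{\lambda/q}$ with $0<q\le1$ and $0<\lambda<1$. Take $\beta=0$ and $K_2=K$.
\item The kernels $(x+y)^\lambda$ with $1\le\lambda<2$. Take $\beta=0$ and $K_2=x^\lambda$.
\end{itemize}

The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$. They may depend on $K$, on the profile $\Phi$ and on the bound $M$ of Theorem \ref{main}, but never on $n$ or $t$. By \eqref{lower}, \eqref{split} and symmetry, $K\asymp x^\alpha y^\beta+x^\beta y^\alpha$, and
\begin{equation}\label{Dmu}
\begin{gathered}
D^\mu(x)\asymp M_\beta(\mu)x^\alpha+M_\alpha(\mu)x^\beta,\\
x^{-\beta}D^\mu(x)\text{ is non-decreasing},\qquad x^{-\alpha}D^\mu(x)\text{ is non-increasing}.
\end{gathered}
\end{equation}

\subsection{The exchange-driven growth equation}

\begin{definition}
A solution of \eqref{edg} is a family $(\mu_t)_{t\ge0}\subset\mathcal M$ of measures carried by $\N$, with $M_2(\mu_t)$ locally bounded in $t$, such that each $t\mapsto\mu_t(k)$ is of class $C^1$ and satisfies \eqref{edg}.
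\end{definition}

We refer to \cite{Es,SG} for existence results. Our estimates apply to any solution, and use neither existence nor uniqueness. The choice of a unit mass is no restriction, since multiplying the mass by a constant amounts to rescaling time.

\begin{definition}
A profile is a density $\Phi\in\mathcal M$, with $M_\alpha(\Phi)$ and $M_\beta(\Phi)$ finite, such that
\begin{equation}\label{profile}
(3-\lambda)\,D^\Phi(x)\,\Phi(x)=x\,F^\Phi(x),\qquad x>0 .
\end{equation}
\end{definition}

Given a profile, we write $\Phi_s=S_s\Phi=s^{-2}\Phi(\cdot/s)$, $H_s=H^{\Phi_s}$ and $D_s=D^{\Phi_s}=s^{\lambda-1}D^\Phi(\cdot/s)$. In the variable $\sigma=s^{3-\lambda}$, equation \eqref{profile} becomes
\begin{equation}\label{selfsim}
\partial_\sigma H_s=D_s\Phi_s,\qquad\text{where }\Phi_s=\partial_x^2H_s .
\end{equation}
Differentiating twice in $x$ shows that $\Phi_{s(t)}$ solves the continuous version of \eqref{edg}.

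\subsection{The particle system}

\begin{definition}
Let $n\in\N$. A state is a finite family of positive integers $(\eta_i)$ with sum $n$. For each ordered pair $i\ne j$, at rate $K(\eta_i,\eta_j)/n$, the size $\eta_i$ decreases by one and $\eta_j$ increases by one. Clusters of size $0$ are removed. We set $\mu^n_t=\frac1n\sum_i\delta_{\eta_i(t)}\in\mathcal M$.
\end{definition}

We denote by $\mu^\infty_t$ a solution of \eqref{edg}, viewed as a deterministic process, and agree that $1/\infty=0$. For $n\in\N\cup\{\infty\}$, let
\[
Z_t(k)=\mu^n_t(k)\Big(D^{\mu^n_t}(k)-\frac{K(k,k)}{n}\Big)\ge0 .
\]
If $g(0)=0$ and $\Delta g$ is bounded on $\N$, then
\begin{equation}\label{dynkin}
\langle\mu^n_t,g\rangle-\int_0^t\sum_{k\ge1}\Delta g(k)\,Z_\tau(k)\,d\tau\quad\text{is a martingale},
\end{equation}
and it is constant if $n=\infty$. In particular, the drift of $H^{\mu^n_t}(k)$ is $Z_t(k)$.

For finite $n$, this holds because each cluster gains and loses a unit at the same rate. For $n=\infty$, the sequence $H^{\mu_t}(k)-H^{\mu_0}(k)-\int_0^tZ_\tau(k)d\tau$ has zero second differences and vanishes at $0$ and at infinity, so it is zero. One then writes $g(j)=jg(1)+\sum_{k\ge1}\Delta g(k)(j-k)_+$. In both cases $M_0(\mu^n_t)$ is non-increasing and at most $1$.

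\section{Results}\label{s3}

In this section we assume \eqref{exponents}--\eqref{split} and either \eqref{caseA} or \eqref{caseB}. The rescaled state is
\[
\hat\mu^n_t=S_{1/s(t)}\mu^n_t=s(t)\sum_{k\ge1}\mu^n_t(k)\,\delta_{k/s(t)},\qquad s(t)=t^{1/(3-\lambda)} .
\]

\begin{theorem}\label{main}
There is $\delta>0$, depending only on $\alpha$ and $\beta$, with the following property. Let $\Phi$ be a profile and $M\ge1$. There is a constant $C$ such that, for every $n\in\N\cup\{\infty\}$, every deterministic initial state with $M_2(\mu^n_0)\le M$ and every $t\ge1$,
\[
\E\big[d(\hat\mu^n_t,\Phi)\big]\le C\Big(s(t)^{-\delta}+\big(s(t)/n\big)^\delta\Big).
\]
\end{theorem}

The next statement provides a profile, together with the bounds that we shall need.

\begin{proposition}\label{prop}
A profile exists. Every profile $\Phi$ is positive, and
\begin{gather*}
D^\Phi(x)\asymp x^\alpha+x^\beta,\qquad c\,e^{-Cx^{2-\alpha}}\le F^\Phi(x)\le C\,e^{-cx^{2-\alpha}},\\
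\Phi(x)\le Cx^{1-\beta},\qquad \int_0^\infty x^a|\Phi'(x)|\,dx<\infty .
\end{gather*}
Moreover $F^\Phi$ is H\"older continuous of exponent $1/2$ on $[0,\infty)$.
\end{proposition}

The two statements together settle the scaling hypothesis for our kernels.

\begin{corollary}\label{cor}
There is exactly one profile $\Phi$. Furthermore:
\begin{itemize}
\item every solution $(\mu_t)$ of \eqref{edg} satisfies, for $t\ge1$,
\[
\sup_{x\ge0}\Big|\,s(t)\sum_{k>x s(t)}\mu_t(k)-\int_x^\infty\Phi(y)\,dy\,\Big|\le C\,s(t)^{-\delta};
\]
\item if $\sup_nM_2(\mu^n_0)<\infty$, $t_n\to\infty$ and $t_n/n^{3-\lambda}\to0$, then $d(\hat\mu^n_{t_n},\Phi)\to0$ in mean.
\end{itemize}
\end{corollary}

Only the uniqueness needs a word. Start the particle system from $n$ clusters of size $1$ and take $t_n=n^{(3-\lambda)/2}$. By Theorem \ref{main}, $\hat\mu^n_{t_n}$ converges to every profile, so there is only one.

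Taking $x=0$ shows that the number of clusters is asymptotic to $M_0(\Phi)\,t^{-1/(3-\lambda)}$. This exponent, and the decay of $F^\Phi$ in Proposition \ref{prop}, are those predicted in \cite{BK}. For the kernel \eqref{model}, the limit is explicit in terms of its own moments:
\[
F^\Phi(x)=M_0(\Phi)\exp\Big(-\frac1{3-\lambda}\int_0^x\frac{y\,dy}{M_\beta(\Phi)y^\alpha+M_\alpha(\Phi)y^\beta}\Big).
\]

The condition $t_n/n^{3-\lambda}\to0$ is necessary. Indeed $F^\Phi$ is continuous, whereas the tail function of $\hat\mu^n_t$ takes its values in $(s(t)/n)\mathbb Z$. Negative exponents, and the borderline and gelling cases $\lambda\ge3$ or $\alpha\ge2$, are not treated here.

\section{The It\^o Formula}\label{s4}

Throughout Sections \ref{s4}--\ref{s6}, we fix a profile $\Phi$ and $n\in\N\cup\{\infty\}$. We write $\mu_\tau=\mu^n_\tau$, and $M_q$ for $M_q(\mu_\tau)$.

Let $t_1$ be a finite stopping time and let $1\le s_-(t_1)\le s_+(t_1)$ be two given numbers. For $\tau\ge t_1$, we define $s_\pm(\tau)$ and $\sigma_\pm=s_\pm^{3-\lambda}$ by
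\begin{equation}\label{barriers}
\sigma_+'=\sup_{x>0}\frac{D^{\mu_\tau}(x)}{D_{s_+}(x)},\qquad
\sigma_-'=\inf_{x>0}\frac{D^{\mu_\tau}(x)}{D_{s_-}(x)} .
\end{equation}
By \eqref{split}, $r^{\beta-1}D_s\le D_{rs}\le r^{\alpha-1}D_s$ for $r\ge1$. Together with \eqref{Dmu}, this shows that the right-hand sides are positive, locally Lipschitz in $s_\pm$, and grow at most like $s_\pm^{1-b}$. Since $1-b<3-\lambda$, the equations \eqref{barriers} have unique global solutions. These are adapted and increasing, and $s_-\le s_+$ by comparison.

For $\theta\in(0,1)$, we approximate the positive part by the convex function $\varphi$ with $\varphi(0)=0$ and $\varphi'(z)=1\wedge(z_+/\theta)$. It satisfies
\begin{equation}\label{phi}
0\le\varphi(z)\le z_+,\qquad \varphi(z+h)-\varphi(z)-h\varphi'(z)\le \frac{h^2}{2\theta},
\end{equation}
and $\varphi(z)\ge\theta/2$ for $z\ge\theta$. Our weight is
\[
w_s(k)=k^{1-\varrho}\,\frac{(k/s)^\alpha}{D^\Phi(k/s)} .
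\]
By \eqref{Dmu} and the identity $a+\varrho=1+\alpha$,
\begin{equation}\label{weight}
s\mapsto w_s(k)\text{ is non-increasing},\qquad w_s(k)\le Ck^{1-\varrho},\qquad w_s(k)D_s(k)=s^{\beta-1}k^a .
\end{equation}
The regularized one-sided distances from $\mu$ to $\Phi_s$ are
\[
X^\pm(\mu,s)=\sum_{k\ge1}w_s(k)\,\varphi\big(\pm(H^\mu(k)-H_s(k))\big).
\]
Their natural order of magnitude is $s^{2-\varrho}$. We set $X^\pm_\tau=X^\pm(\mu_\tau,s_\pm(\tau))$.

\begin{proposition}\label{ito}
For $\tau\ge t_1$ we have $X^\pm_\tau\le X^\pm_{t_1}+CA^\pm_\tau+N^\pm_\tau$, where $N^\pm$ is a local martingale started from $0$ at time $t_1$, and
\[
A^\pm_\tau=\int_{s_\pm(t_1)}^{s_\pm(\tau)}\frac{ds}{s^\varrho}
+\int_{t_1}^\tau\Big[\frac{M_{1+a}M_\beta+M_{2-\varrho+\beta}M_\alpha}{n\theta}
+\Big(\frac{M_2}{n}\Big)^{1/2}M_2^{a-1}M_\beta\Big]d\tau' .
\]
\end{proposition}

\begin{proof}
Fix the sign, drop it from $s$ and $\sigma$, and let $E(k)=H^{\mu_\tau}(k)-H_s(k)$. By \eqref{dynkin} and \eqref{selfsim}, the drift of $E(k)$ is $Z_\tau(k)-\sigma'D_s(k)\Phi_s(k)$. Since $\Delta H^{\mu_\tau}(k)=\mu_\tau(k)$, this drift equals $\Gamma_1(k)+\dots+\Gamma_4(k)$, where
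\begin{align*}
\Gamma_1&=\sigma'D_s\,\Delta E, & \Gamma_2&=(D^{\mu_\tau}-\sigma'D_s)\,\mu_\tau,\\
\Gamma_3&=\sigma'D_s\,(\Delta H_s-\Phi_s), & \Gamma_4(k)&=-K(k,k)\mu_\tau(k)/n .
\end{align*}
We apply the It\^o formula to $X^\pm$; for $n=\infty$ it is the chain rule. The time derivative of the weight gives a non-positive contribution, by \eqref{weight}. Hence the drift of $X^\pm$ is at most $B_1+\dots+B_5$, where
\[
B_i=\pm\sum_{k\ge1}w_s(k)\,\varphi'(\pm E(k))\,\Gamma_i(k),\qquad i=1,\dots,4,
\]
and $B_5$ is the second-order correction due to the jumps. These series converge absolutely, locally uniformly in time, because $w_s\le C$, $a\le 1$ and $M_2$ is locally bounded.

\head{Term $B_1$.}
Let $f=\varphi(\pm E)\ge0$ and $\psi(k)=k^a$. By convexity, $\pm\varphi'(\pm E)\Delta E\le\Delta f$. Since $f(0)=\psi(0)=0$,
\[
\sum_{k=1}^L\psi(k)\Delta f(k)=\sum_{k=1}^L f(k)\Delta\psi(k)+\psi(L)f(L+1)-\psi(L+1)f(L).
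\]
As $\psi$ is concave, the right-hand side is at most $L\,(H^{\mu_\tau}(L)+H_s(L))$. This tends to $0$ as $L\to\infty$, because both measures have a finite second moment. By the last property in \eqref{weight}, $B_1\le0$.

\head{Term $B_2$.}
The definition \eqref{barriers} says that $\pm\Gamma_2\le0$. Thus $B_2\le0$.

\head{Term $B_3$.}
We have $\Delta H_s(k)=\int_{-1}^1(1-|y|)\Phi_s(k+y)\,dy$. For $k\ge2$ this gives $|\Delta H_s(k)-\Phi_s(k)|\le\int_{k-1}^{k+1}|\Phi_s'|$. For $k=1$, both terms are at most $Cs^{\beta-3}\le Cs^{a-2}$, by Proposition \ref{prop}. Therefore
\[
\sum_{k\ge1}k^a|\Delta H_s(k)-\Phi_s(k)|\le Cs^{a-2}+C\int_0^\infty x^a|\Phi_s'(x)|\,dx\le Cs^{a-2}.
\]
Since $\sigma'=(3-\lambda)s^{2-\lambda}s'$, we get $B_3\le C\sigma's^{\beta+a-3}\le Cs^{-\varrho}s'$.

\head{Term $B_4$.}
This term vanishes if $n=\infty$. Otherwise $B_4\le CM_{a+\beta}/n$. Every cluster has size at most $(nM_2)^{1/2}$, and $M_2\le n$. Hence
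\[
B_4\le \frac Cn(nM_2)^{a/2}M_\beta\le C\Big(\frac{M_2}n\Big)^{1/2}M_2^{a-1}M_\beta .
\]

\head{Term $B_5$.}
Again we may assume that $n$ is finite. An exchange between clusters $i$ and $j$ changes $E(k)$ by at most $1/n$, and only for $k\le\eta_i\vee\eta_j$. By \eqref{phi} and \eqref{weight},
\[
B_5\le\frac{C}{n^2\theta}\sum_{i\ne j}\frac{K(\eta_i,\eta_j)}n\big(\eta_i^{2-\varrho}+\eta_j^{2-\varrho}\big)
\le\frac{C}{n\theta}\big(M_{1+a}M_\beta+M_{2-\varrho+\beta}M_\alpha\big).
\]

\head{Conclusion.}
It remains to add the five bounds and to integrate in time.
\end{proof}

\section{Contraction of the Barriers}\label{s5}

The argument of this section is pathwise. Let $r=s_+/s_-\ge1$, and put
\[
\gamma=3-\lambda-2(1-b)\ \text{ under \eqref{caseA}},\qquad \gamma=2-\alpha\ \text{ under \eqref{caseB}}.
\]
If both conditions hold we use the first. In all cases $\gamma>0$: under \eqref{caseA}, $\gamma$ equals $1+\beta-\alpha$ if $\beta<1$, and $3-\lambda$ otherwise.

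Call \emph{admissible} a convex function $g_1\ge0$ on $(0,\infty)$ such that $g_1(0+)=0$ and $y^{-\alpha}g_1(y)$ is non-increasing.

\begin{proposition}\label{contract}
Let $0<\varepsilon\le1/2$ and $T>t_1$. Assume that on $[t_1,T)$, for every admissible $g_1$ and every concave $g_2\ge0$,
\begin{equation}\label{sandwich}
\begin{aligned}
(1-\varepsilon)\langle\Phi_{s_-},g_1\rangle&\le\langle\mu_\tau,g_1\rangle\le(1+\varepsilon)\langle\Phi_{s_+},g_1\rangle,\\
(1-\varepsilon)\langle\Phi_{s_+},g_2\rangle&\le\langle\mu_\tau,g_2\rangle\le(1+\varepsilon)\langle\Phi_{s_-},g_2\rangle .
\end{aligned}
\end{equation}
Then on this interval
\begin{gather}
\sigma_+'\le(1+\varepsilon)\,r^{1-b},\qquad \sigma_-'\ge(1-\varepsilon)\,r^{b-1},\label{speeds}\\
r^\gamma\le1+C\varepsilon+\big(s_+(t_1)/s_-\big)^\gamma .\label{ratio}
\end{gather}
\end{proposition}

\begin{proof}
Let $D_i^\pm(x)=\langle\Phi_{s_\pm},K_i(x,\cdot)\rangle$, so that $D_{s_\pm}=D_1^\pm+D_2^\pm$. By \eqref{split}, $D_2^-\le r^{1-b}D_2^+$. By \eqref{sandwich},
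\[
(1-\varepsilon)(D_1^-+D_2^+)\le D^{\mu_\tau}\le(1+\varepsilon)(D_1^++D_2^-).
\]
These two facts give \eqref{speeds}. We claim that
\begin{equation}\label{key}
\sigma_+'/\sigma_-'\le(1+C\varepsilon)\,r^{3-\lambda-\gamma}.
\end{equation}

\head{Case \eqref{caseA}.}
Here $3-\lambda-\gamma=2(1-b)$, so \eqref{key} follows from \eqref{speeds}.

\head{Case \eqref{caseB}.}
Now the concave part involves a single moment, and its effects on the two speeds partly cancel. Let $v_\pm=M_\beta(\mu_\tau)/M_\beta(\Phi_{s_\pm})$. Then $v_+=r^{1-\beta}v_-$, and $\langle\mu_\tau,K_2(x,\cdot)\rangle=v_\pm D_2^\pm(x)$. By \eqref{sandwich}, $v_+\ge1-\varepsilon$ and $v_-\le1+\varepsilon$. Consequently
\[
\sigma_+'\le(1+\varepsilon)\vee v_+\le\frac{1+\varepsilon}{1-\varepsilon}\,v_+,\qquad
\sigma_-'\ge(1-\varepsilon)\wedge v_-\ge\frac{1-\varepsilon}{1+\varepsilon}\,v_- .
\]
This is \eqref{key}, since $3-\lambda-\gamma=1-\beta$.

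\head{Conclusion.}
As $\sigma_+/\sigma_-=r^{3-\lambda}$, inequality \eqref{key} reads $s_+'/s_+\le(1+C\varepsilon)r^{-\gamma}s_-'/s_-$. Hence
\[
(r^\gamma)'\le\gamma\,(1+C\varepsilon-r^\gamma)\,s_-'/s_- .
\]
In other words, $s_-^\gamma(r^\gamma-1-C\varepsilon)$ is non-increasing. Its initial value is at most $s_+(t_1)^\gamma$, which proves \eqref{ratio}.
\end{proof}

\section{Proof of the Main Estimate}\label{s6}

We now prove Theorem \ref{main}. We start the barriers at a mesoscopic scale $u$, and follow them over a range of scales which is polynomial in a large parameter $R$.

\subsection{Choice of the parameters}

Let $\nu=\frac14\wedge(2-\alpha)$, and define successively
\begin{gather*}
p=\frac4\nu\vee\frac{12}{3/2-\beta},\qquad m=1+\frac{4p+1}\nu,\\
m_1=5m+\frac3\gamma+2,\qquad m_2=\frac{m_1+3}{3-\lambda}.
\end{gather*}
Given $t$ and $R$, put $\theta=R^{-p}$ and $\Lambda=R^{m_2}$, and define $u$ by $t=R^{m_1}u^{3-\lambda}$. We assume that
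\begin{equation}\label{range}
R\ge R_0,\qquad u\ge R^{m_3},\qquad n\ge R^{m_3}u .
\end{equation}
The exponent $m_3\ge m+p+m_2+2$ will be fixed below in terms of $\alpha$ and $\beta$. The constant $R_0$ is increased whenever needed.

Let $t_1$ be the stopping time of Lemma \ref{moments}. We start the barriers from $s_\pm(t_1)=R^{\pm m}u$, and work on the event
\[
\Omega_1=\big\{t_1\le R^2u^{3-\lambda},\ M_2(\mu_{t_1})\le Ru,\ M_0(\mu_{t_1})\le R/u\big\},
\]
which is determined at time $t_1$. Introduce
\[
I_\tau=\int_{t_1}^\tau M_{\beta-3/2}\big(S_{1/s_-}\mu_{\tau'}\big)\,d\log s_-(\tau')
=\int_{t_1}^\tau s_-^{5/2-\beta}M_{\beta-3/2}\;d\log s_- .
\]
This quantity will control the small clusters. Let $T$ be the minimum of $2t$ and of the first time $\tau\ge t_1$ at which one of the following conditions fails:
\begin{align}
&M_2\le R\Lambda u\quad\text{and}\quad M_0M_2\le R^2,\label{C1}\\
&X^+_\tau\le\theta^4s_+(t_1)^{2-\varrho}\quad\text{and}\quad X^-_\tau\le\theta^4s_-(t_1)^{2-\varrho},\label{C2}\\
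&I_\tau\le R.\label{C3}
\end{align}

\subsection{Estimates before time $T$}

Let $\tau\in[t_1,T)$. Since $s_\pm$ increases and $s_\pm\ge2/\theta$, condition \eqref{C2} and Lemma \ref{uniform} give
\begin{equation}\label{Hsand}
H_{s_-}-C\theta\le H^{\mu_\tau}\le H_{s_+}+C\theta\qquad\text{on }[0,\infty).
\end{equation}

We next show that
\begin{equation}\label{number}
s_-(\tau)\,M_0(\mu_\tau)\le(1+CR^{-2})\,M_0(\Phi).
\end{equation}
If $s_-(\tau)\le e\,s_-(t_1)$, the left-hand side is at most $eR^{1-m}$, and \eqref{number} holds. Otherwise, by \eqref{C3}, there is $\tau'\in[t_1,\tau]$ such that $s_-(\tau)\le e^{1/R^2}s_-(\tau')$ and such that $\tilde\mu=S_{1/s_-(\tau')}\mu_{\tau'}$ satisfies $M_{\beta-3/2}(\tilde\mu)\le R^3$. Splitting at the size $\sqrt\theta$, and using \eqref{Hsand} at time $\tau'$ together with $U^\Phi(x)\le M_0(\Phi)x$, we find
\[
M_0(\tilde\mu)\le\frac{U^{\tilde\mu}(\sqrt\theta)}{\sqrt\theta}+\theta^{(3/2-\beta)/2}R^3\le M_0(\Phi)+C\sqrt\theta+R^{-3}.
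\]
Since $M_0(\mu_\tau)\le M_0(\mu_{\tau'})$, this proves \eqref{number}.

Now apply Lemma \ref{integrals}(i) to $S_{1/s_+}\mu_\tau$. With $g_2=1$ it gives $s_+M_0\ge c$. Therefore $M_2(S_{1/s_+}\mu_\tau)=M_2/s_+\le CR^2$, by \eqref{C1}. Apply also Lemma \ref{integrals}(ii) to $S_{1/s_-}\mu_\tau$, using \eqref{number}. The classes of functions in that lemma are invariant under dilation. So \eqref{sandwich} holds with an error
\[
CR^2\theta^\nu+CR^{-2}\le \varepsilon:=1/R,
\]
and Proposition \ref{contract} applies on $[t_1,T)$.

In particular, \eqref{ratio} gives $r\le CR^{2m}$, while \eqref{number} and \eqref{jensen} give $s_-\le C/M_0\le CM_2\le CR\Lambda u$. By continuity,
\begin{equation}\label{logs}
\log\big(s_\pm(T)/s_\pm(t_1)\big)\le C\log R .
\end{equation}

\subsection{The stopping time $T$}

We prove that
\begin{equation}\label{proba}
\mathbb P(\Omega_1\cap\{T=2t\})\ge1-CR^{-1/3}.
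\end{equation}
When $n=\infty$, this means that $\Omega_1$ holds and $T=2t$.

\head{Condition \eqref{C1}.}
Our choice of $m_2$ gives $cR^{-2}(\Lambda u)^{3-\lambda}=cRt\ge2t$. By Lemma \ref{moments}, with probability at least $1-CR^{-1/2}\log R$, the event $\Omega_1$ occurs and \eqref{C1} holds on $[t_1,2t]$.

\head{Condition \eqref{C2}.}
We begin with the values at time $t_1$, on $\Omega_1$. By \eqref{phi}, \eqref{weight} and \eqref{jensen},
\[
X^+_{t_1}\le C\sum_kk^{1-\varrho}H^{\mu_{t_1}}(k)\le CM_{3-\varrho}\le CM_2^{2-\varrho}\le CR^{(1-m)(2-\varrho)}s_+(t_1)^{2-\varrho}.
\]
Next, $(H_s-H^\mu)_+(k)$ is bounded both by $H_s(k)$ and by $U^\mu(k)\le M_0k$. With $s=s_-(t_1)$, Proposition \ref{prop} yields
\[
X^-_{t_1}\le C\sum_kk^{1-\varrho}\big(M_0\,k\,H_s(k)\big)^{1/2}\le C(M_0s)^{1/2}s^{2-\varrho}\le CR^{(1-m)/2}s^{2-\varrho}.
\]
Since $\nu\le\frac12\wedge(2-\varrho)$, our choice of $m$ gives $X^\pm_{t_1}\le CR^{-1}\theta^4s_\pm(t_1)^{2-\varrho}$.

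We turn to $A^\pm_T$. By \eqref{logs}, its first integral is at most $Cs_\pm(t_1)^{1-\varrho}\log R$. On $[t_1,T)$ we have $u/R\le1/M_0\le M_2\le R\Lambda u$. Hence $M_q\le R\Lambda u^{q-1}$ for $q\in[0,2]$, and $M_2^{a-1}\le Ru^{a-1}$. All the moments appearing in $A^\pm$ have their order in $[0,2]$, and $T\le2R^{m_1}u^{3-\lambda}$. Collecting the powers of $u$, we obtain
\[
A^\pm_T\le CR^{m_4}u^{2-\varrho}\Big(\frac1u+\frac un+\Big(\frac un\Big)^{1/2}\Big),
\]
where $m_4$ depends only on $p,m,m_1,m_2$. We fix $m_3$ so large that \eqref{range} implies $A^\pm_T\le CR^{-1}\theta^4(R^{-m}u)^{2-\varrho}$.

The process $X^\pm$ is non-negative. Proposition \ref{ito} and optional stopping thus give
\[
\E\big[X^\pm_T\mathbf 1_{\Omega_1}\big]\le CR^{-1}\theta^4s_\pm(t_1)^{2-\varrho}.
\]
So the event $\Omega_1\cap\{X^\pm_T\ge\theta^4s_\pm(t_1)^{2-\varrho}\}$ has probability at most $C/R$.

\head{Condition \eqref{C3}.}
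Consider $Y=s_-^{1/2}M_{1/2}$. By \eqref{jensen} and \eqref{number}, $Y\le(s_-M_0)^{1/2}\le C$ at time $t_1$ and on $[t_1,T)$. On this interval $M_0\ge1/(R\Lambda u)>1/n$. By \eqref{dynkin} and Lemma \ref{dissip}, the drift of $Y$ is at most
\[
\tfrac12Y\,(\log s_-)'-c\,s_-^{1/2}M_\alpha M_{\beta-3/2}.
\]
Letting $x\to0$ in \eqref{barriers} and using \eqref{Dmu}, we find $\sigma_-'\le CM_\alpha s_-^{1-\alpha}$. This can be written as $M_\alpha\ge c\,s_-^{2-\beta}(\log s_-)'$. Hence the drift of $Y$ is at most $C(\log s_-)'-cI'$.

Since $Y\ge0$, optional stopping and \eqref{logs} give $\E[I_T\mathbf 1_{\Omega_1}]\le C\log R$. So $\Omega_1\cap\{I_T\ge R\}$ has probability at most $CR^{-1}\log R$.

\medskip
All the processes involved are right-continuous. If $T<2t$, one of the three exceptional events above must therefore occur, and \eqref{proba} follows.

\subsection{Conclusion}

We work on $\Omega_1\cap\{T=2t\}$. By \eqref{speeds}, $\sigma_-'\ge cR^{-2m}$. Hence $s_-$ reaches the value $s_*=R^{m+1/\gamma}u$ at a time
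\[
t_*\le t_1+CR^{2m}s_*^{3-\lambda}\le t/R,
\]
by the choice of $m_1$. From time $t_*$ on, \eqref{ratio} gives $r\le1+C/R$. Then \eqref{speeds} gives $\sigma_+'\le1+C/R$ and $\sigma_-'\ge1-C/R$. Since also $\sigma_+(t_*)\le Cs_*^{3-\lambda}\le t/R$, we arrive at
\[
(1-C/R)\,t\le\sigma_-(t)\le\sigma_+(t)\le(1+C/R)\,t .
\]

Write $\hat\mu=\hat\mu^n_t$. The function $xF^\Phi(x)$ is bounded, so \eqref{Hsand} and \eqref{number} imply
\[
\sup_{x\ge0}|H^{\hat\mu}(x)-H^\Phi(x)|\le C/R,\qquad M_0(\hat\mu)\le M_0(\Phi)+C/R .
\]
Let $h=R^{-2/3}$. As $F^{\hat\mu}$ is non-increasing,
\[
\frac{H^{\hat\mu}(x)-H^{\hat\mu}(x+h)}h\le F^{\hat\mu}(x)\le\frac{H^{\hat\mu}(x-h)-H^{\hat\mu}(x)}h .
\]
The second inequality requires $x\ge h$; for $x<h$ we use $F^{\hat\mu}(x)\le M_0(\hat\mu)$ instead. The H\"older continuity of $F^\Phi$ now gives $\sup|F^{\hat\mu}-F^\Phi|\le CR^{-1/3}$. Both functions have integral $1$, so
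\[
\int_0^\infty|F^{\hat\mu}-F^\Phi|\,dx=2\int_0^\infty(F^\Phi-F^{\hat\mu})_+\,dx\le CR^{-1/6}\int_0^\infty\sqrt{F^\Phi}\,dx .
\]
Since $d\le3$, we deduce from \eqref{proba} that $\E[d(\hat\mu^n_t,\Phi)]\le CR^{-1/6}$ under \eqref{range}.

Finally, given $t\ge1$ and $n$, choose
\[
R=\big(s(t)\wedge(n/s(t))\big)^{\delta_0},\qquad \frac1{\delta_0}=m_3+\frac{m_1}{3-\lambda}.
\]
If $R\ge R_0$, then \eqref{range} holds. If $R<R_0$, the bound $CR^{-1/6}$ is trivial. This proves Theorem \ref{main} with $\delta=\delta_0/6$. \qed

\section{Construction of the Profile}\label{s7}

We prove Proposition \ref{prop}, independently of Sections \ref{s4}--\ref{s6}.

\subsection{Existence}

Let $\mathcal C$ be the set of Lipschitz functions $f:\mathbb R\to\mathbb R$ with $f(0)=0$ and $\beta\le f'\le\alpha$. It is convex, and compact for locally uniform convergence. For $f\in\mathcal C$, put
\[
Q_f(x)=e^{f(\log x)},\qquad V_f(x)=\int_0^x\frac{y\,dy}{Q_f(y)} .
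\]
The function $Q_f$ lies between $x^\alpha\wedge x^\beta$ and $x^\alpha\vee x^\beta$, and $\alpha<2$. Thus $V_f(x)\le Cx^{2-\alpha}$ for $x\le1$, and $cx^{2-\alpha}\le V_f(x)\le Cx^{2-\beta}$ for $x\ge1$, uniformly in $f$.

There is therefore a unique $\xi_f>0$ such that $\int_0^\infty e^{-\xi_fV_f}dx=1$. It stays in a compact subset of $(0,\infty)$ and depends continuously on $f$. The density
\[
\Psi_f(x)=\xi_f\,\frac{x}{Q_f(x)}\,e^{-\xi_fV_f(x)}
\]
has tail function $e^{-\xi_fV_f}$, so it belongs to $\mathcal M$. Define $\mathcal Tf(z)=\log\big(D^{\Psi_f}(e^z)/D^{\Psi_f}(1)\big)$. By \eqref{Dmu}, $\mathcal T$ maps $\mathcal C$ into itself, and it is continuous by dominated convergence.

The Schauder--Tychonoff theorem provides a fixed point $f$. For $\Psi=\Psi_f$, the function $D^\Psi$ is a multiple of $Q_f$. Hence $D^\Psi\Psi=\xi\,xF^\Psi$ for some $\xi>0$. Replacing $\Psi$ by $S_s\Psi$ multiplies $\xi$ by $s^{\lambda-3}$. For a suitable $s$, we obtain \eqref{profile}.

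\subsection{Bounds}

Let $\Phi$ be any profile. By \eqref{Dmu}, $D^\Phi\asymp x^\alpha+x^\beta$, and $D^\Phi$ is locally Lipschitz with $|x(D^\Phi)'|\le\alpha D^\Phi$. Equation \eqref{profile} is a linear differential equation for $F^\Phi$. Since $\beta<2$, it gives $M_0(\Phi)<\infty$ and
\[
F^\Phi(x)=M_0(\Phi)\exp\Big(-\frac1{3-\lambda}\int_0^x\frac{y\,dy}{D^\Phi(y)}\Big).
\]
The bounds on $F^\Phi$ follow. Returning to \eqref{profile}, we get
\[
0<\Phi\le Cx^{1-\beta}F^\Phi,\qquad |\Phi'|\le C\big(x^{-1}+x^{1-\beta}\big)\Phi .
\]
As $a-\beta>-1$, the function $x^a|\Phi'|$ is integrable. As $\beta<3/2$, the function $F^\Phi$ is $1/2$-H\"older continuous. \qed

\appendix
\section{}\label{app}

We begin with the decay of the moment of order $1/2$.

\begin{lemma}\label{dissip}
Let $g(k)=\sqrt k$. If $M_0(\mu^n_\tau)>1/n$, then
\[
\sum_{k\ge1}\Delta g(k)Z_\tau(k)\le-c\,M_\alpha M_{\beta-3/2}.
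\]
\end{lemma}

\begin{proof}
We have $\Delta g(k)\le-ck^{-3/2}$. For $n=\infty$, the claim follows from \eqref{lower}. For finite $n$, there are $N\ge2$ clusters, and
\[
\sum_kk^{-3/2}Z_\tau(k)\ge\frac\kappa{n^2}\sum_{i\ne j}\eta_i^{\beta-3/2}\eta_j^\alpha .
\]
The exponents $\beta-3/2$ and $\alpha$ have opposite signs. By Chebyshev's sum inequality, the missing terms $i=j$ account for at most a fraction $1/N\le1/2$ of the full double sum.
\end{proof}

The next lemma locates the typical cluster size up to a factor $R$.

\begin{lemma}\label{moments}
Assume that $M_2(\mu^n_0)\le M$. Let $u\ge1$, $\Lambda\ge2$ and $R\ge2$, with $\Lambda u\le n$. There is a finite stopping time $t_1$ such that, with probability at least $1-CR^{-1/2}\log\Lambda$,
\[
t_1\le R^2u^{3-\lambda},\qquad M_2(\mu^n_{t_1})\le Ru,\qquad M_0(\mu^n_{t_1})\le R/u,
\]
and, for all $\tau$ with $t_1\le\tau\le cR^{-2}(\Lambda u)^{3-\lambda}$,
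\[
M_2(\mu^n_\tau)\le R\Lambda u,\qquad M_0(\mu^n_\tau)M_2(\mu^n_\tau)\le R^2 .
\]
\end{lemma}

\begin{proof}
Let $\omega=1-(\alpha-1)_+-(\beta-1)_+=1+a+b-\lambda$. By \eqref{exponents}, $0<\omega\le1$. We use the clock $\int_0^tM_aM_b\,d\tau$, which divides all the rates by $M_aM_b$.

In this clock, by \eqref{dynkin} and \eqref{jensen}, $M_2$ is a submartingale with drift at most
\[
C\,\frac{M_\alpha M_\beta}{M_aM_b}\le CM_2^{1-\omega}.
\]
The clock is unbounded. Indeed $M_aM_b\ge M_2^{a+b-2}$, and $M_2$ stays bounded as long as the clock does; for finite $n$, simply $M_2\le n$. Let $t[\ell]$ be the time at which the clock equals $\ell^\omega$, and write $M_q[\ell]$ for the moments at that time. By Jensen's inequality, $\E M_2$ satisfies the differential inequality $y'\le Cy^{1-\omega}$ in the new clock. Hence
\begin{equation}\label{EM2}
\E\,M_2[\ell]\le C\ell,\qquad \ell\ge1 .
\end{equation}

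By Lemma \ref{dissip} and \eqref{jensen}, as long as $M_0>1/n$, the drift of $M_{1/2}$ in the new clock is at most
\[
-c\,\frac{M_\alpha}{M_a}\,\frac{M_{\beta-3/2}}{M_b}\le-c\,M_0^{a-\alpha}M_0^{b-\beta+3/2}=-c\,M_0^{1/2+\omega}.
\]
It is always non-positive. Recall that $M_0$ is non-increasing and that $M_{1/2}\le M_0^{1/2}$. Integrating between $t[\ell]$ and $t[2\ell]$, we get
\[
\ell^\omega\,\E\big[M_0[2\ell]^{1/2+\omega}\big]\le C\,\E\big[M_0[\ell]^{1/2}\big]+\ell^\omega n^{-1/2-\omega}.
\]
Put $y(\ell)=\E(\ell M_0[\ell])^{1/2}$. By Jensen's inequality, $y(2\ell)^{1+2\omega}\le Cy(\ell)+C$ for $1\le\ell\le n$. Since $y\le\sqrt2$ on $[1,2]$, an induction gives
\begin{equation}\label{EM0}
\E(\ell M_0[\ell])^{1/2}\le C,\qquad 1\le\ell\le2n .
\end{equation}

We apply Doob's inequality to \eqref{EM2} and Markov's inequality to \eqref{EM0}, at the points $\ell=2^ju$ with $0\le j\le\lceil\log_2\Lambda\rceil$. With probability at least $1-CR^{-1/2}\log\Lambda$, we obtain
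\[
\sup_{\tau\le t[\ell]}M_2(\mu^n_\tau)\le R\ell\quad\text{and}\quad M_0[\ell]\le R/\ell\qquad\text{for all }\ell\in[u,\Lambda u].
\]
Set $t_1=t[u]$. It remains to return to the original time. We have $M_0^{a+b-2}\le1/(M_aM_b)\le M_2^{2-a-b}$ and $\omega+2-a-b=3-\lambda$. On the above event, therefore,
\begin{gather*}
t_1\le u^\omega(Ru)^{2-a-b}\le R^2u^{3-\lambda},\\
t[\Lambda u]\ge t[\Lambda u]-t[\Lambda u/2]\ge cR^{-2}(\Lambda u)^{3-\lambda}.\qedhere
\end{gather*}
\end{proof}

We now pass from the one-sided distances to uniform bounds.

\begin{lemma}\label{uniform}
Let $\theta$ be small enough, $s\ge2/\theta$ and $\mu\in\mathcal M$. For either sign, if $X^\pm(\mu,s)\le\theta^4s^{2-\varrho}$, then $\pm(H^\mu-H_s)\le C\theta$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $G(x)=H^\mu(sx)$, which is non-increasing with values in $[0,1]$. For $x=k/s\in[\theta,3/\theta]$,
\[
w_s(k)=s^{1-\varrho}x^a/D^\Phi(x)\ge c\,s^{1-\varrho}\big(x\wedge x^{-1}\big)\ge c\,\theta s^{1-\varrho}.
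\]
Any interval of length $\theta$ inside $[\theta,3/\theta]$ contains at least $\theta s/2$ such points. If $\pm(G-H^\Phi)\ge\theta$ held at all of them, we would have $X^\pm\ge c\,\theta^3s^{2-\varrho}$, which is impossible for small $\theta$. So every such interval contains a point $x'$ where $\pm(G-H^\Phi)<\theta$. Recall also that $H^\Phi$ is Lipschitz, $H^\Phi(0)=1$ and $H^\Phi(x)\le C/x$.

Consider the sign $+$. For $x\in[2\theta,3/\theta]$, pick $x'\in[x-\theta,x]$. Then $G(x)\le G(x')\le H^\Phi(x)+C\theta$. For $x\le2\theta$, use $G\le1$. For $x\ge3/\theta$, use $G(x)\le G(3/\theta)\le C\theta$.

Consider the sign $-$. For $x\le2/\theta$, pick $x'\in[x+\theta,x+2\theta]$. Then $G(x)\ge G(x')\ge H^\Phi(x)-C\theta$. For larger $x$, use $H^\Phi(x)\le C\theta$.
\end{proof}

Our last lemma turns uniform bounds into relative bounds on integrals. Recall that $\nu=\frac14\wedge(2-\alpha)$.

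\begin{lemma}\label{integrals}
Let $\mu\in\mathcal M$ have finite moments of orders $0$ and $2$, and let $\zeta>0$ be small enough. Let $g_1$ be admissible and let $g_2\ge0$ be concave on $(0,\infty)$.
\begin{enumerate}[(i)]
\item If $H^\mu\le H^\Phi+\zeta$, then
\[
\langle\mu,g_1\rangle\le\big(1+C(1+M_2(\mu))\zeta^\nu\big)\langle\Phi,g_1\rangle,\qquad
\langle\mu,g_2\rangle\ge(1-C\zeta^\nu)\langle\Phi,g_2\rangle .
\]
\item If $H^\mu\ge H^\Phi-\zeta$ and $M_0(\mu)\le(1+\zeta')M_0(\Phi)$ with $0\le\zeta'\le1$, then
\[
\langle\mu,g_1\rangle\ge(1-C\zeta^\nu)\langle\Phi,g_1\rangle,\qquad
\langle\mu,g_2\rangle\le\big(1+C(\zeta^\nu+\zeta')\big)\langle\Phi,g_2\rangle .
\]
\end{enumerate}
The constant $C$ does not depend on $\mu$, $g_1$ or $g_2$.
\end{lemma}

\begin{proof}
We first treat $g_1$. We may assume that $\alpha\ge1$, since otherwise $g_1=0$. Both measures have mass $1$, so
\[
\langle\mu,g_1\rangle-\langle\Phi,g_1\rangle=\int_0^\infty(H^\mu-H^\Phi)(x)\,g_1''(dx).
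\]
For $L\ge1$, admissibility gives $g_1''((0,L])\le\alpha g_1(L)/L\le\alpha g_1(1)L^{\alpha-1}$. Also $H^\mu(x)\le M_2(\mu)/x$. A dyadic decomposition then shows that
\[
\int_{(L,\infty)}H^\mu(x)\,g_1''(dx)\le CM_2(\mu)\,g_1(1)L^{\alpha-2},
\]
and the same holds for $\Phi$. Take $L=1/\zeta$, and use the assumed bound on $H^\mu-H^\Phi$ on $(0,L]$. Since $\langle\Phi,g_1\rangle\ge g_1(1)F^\Phi(1)$, both claims about $g_1$ follow.

A non-negative concave function is a mixture, with non-negative coefficients, of the functions $1$, $y$ and $y\wedge x$ with $x>0$. Moreover $M_0(\mu)=\lim_{x\to0}U^\mu(x)/x$. It is thus enough to prove that $U^\mu\ge(1-C\zeta^{1/4})U^\Phi$ in case (i), and that $U^\mu\le(1+C(\zeta^{1/4}+\zeta'))U^\Phi$ in case (ii). By Proposition \ref{prop},
\[
U^\Phi(x)\ge c\,(x\wedge1),\qquad (1-C\sqrt x)\,M_0(\Phi)\,x\le U^\Phi(x)\le M_0(\Phi)\,x .
\]
For $x\ge\sqrt\zeta$, we have $\zeta\le C\sqrt\zeta\,U^\Phi(x)$, and both inequalities follow. Let now $x<\sqrt\zeta$. In case (i), the concavity of $U^\mu$ gives
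\[
\frac{U^\mu(x)}x\ge\frac{U^\mu(\sqrt\zeta)}{\sqrt\zeta}\ge(1-C\zeta^{1/4})M_0(\Phi)\ge(1-C\zeta^{1/4})\frac{U^\Phi(x)}x .
\]
In case (ii), $U^\mu(x)\le M_0(\mu)x\le(1+\zeta')(1-C\zeta^{1/4})^{-1}U^\Phi(x)$.
\end{proof}

\end{document}
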